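\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\sse}{\subseteq}
\newcommand{\lr}{\longrightarrow}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\sing}{SS}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Flag Moduli and Loops of Legendrian Surfaces\\ -- Two Short Proofs --}
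\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two central theorems of Casals and Zaslow on Legendrian weaves. First, we identify the microlocal rank-one sheaves along a weave with configurations of flags. The argument embeds each sheaf in a local system, works over any commutative ring, and needs only the first properties of singular support. Second, we realize every finite group as a subquotient of the Lagrangian concordance monoid of a connected Legendrian surface in $(\bS^5,\xi_\st)$, using an explicit surface and its first homology. The same construction shows that one surface of genus three serves for all countable groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

An $N$-graph $G$ on a surface $C$ encodes a Legendrian surface $\La(G)\sse(J^1C,\xi_\st)$, called its weave. Weaves were introduced by R.~Casals and E.~Zaslow \cite{CZ}, following the case $N=2$ in \cite{TZ}, and are now a standard tool for Lagrangian fillings and cluster algebras \cite{CL,Cas}. The main structural theorem of \cite{CZ} states that a sheaf along $\La(G)$ amounts to a flag in each face of $G$. The leading application there is that the loops and self-concordances of a Legendrian surface can have any finite group as a subquotient.

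This note proves both statements in full. From \cite{CZ} we take only definitions, and the two proofs are independent of each other. We do not revisit the diagrammatic calculus of \cite{CZ} or its other applications.

\subsection{Summary of Contributions} Each proof rests on one observation.

\begin{itemize}
\item[A.] {\bf Sheaves as Subsheaves.} Let $p:C\times\R\to C$ be the projection. For a sheaf $F$ along a weave, the adjunction map $F\to p^!Rp_!F$ embeds $F$ in a local system. This is checked on vertical lines, and it produces all the flags at once, with no reference to the singularities of the front or to $\pi_1(C)$.\\

\item[B.] {\bf Permuting Handles.} Isotopies of the plane act on $J^1\R^2$, and they permute the handles of a standard Legendrian surface arbitrarily. A concordance remembers this permutation, because it identifies the homology groups of its two ends.
\end{itemize}

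\subsection{Main Results} We state the two theorems and compare the proofs with earlier work.\\

{\bf Sheaves and Flags.} The flag moduli space $\cM(G)$ is recalled in Section \ref{sec:weaves}. As in \cite{CZ}, sheaves vanish below the front and have their microstalks in degree zero.

\begin{thm}[{\cite[Theorems 1.4 and 5.3]{CZ}}]\label{thm:flags_intro}
For every $N$-graph $G$ on a closed surface $C$, the moduli space of microlocal rank-one sheaves on $C\times\R$ with singular support in $\La(G)$ is isomorphic to $\cM(G)$.
\end{thm}

The original proof passes to a combinatorial model of constructible sheaves and glues local moduli spaces. It imports these from \cite{STZ} at an edge and from \cite{TZ} at a trivalent vertex. At a hexagonal point it uses the quantization \cite{GKS} of the third Reidemeister move. A further argument handles $\pi_1(C)\neq1$. The later accounts that we know, such as \cite{CL,HR}, refer back to that proof. Section \ref{sec:sheaves} needs no local classification results, no quantization and no gluing.

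Several ingredients are not new. Describing a varying filtration by a subsheaf is the viewpoint of Deligne and Malgrange on Stokes filtrations \cite{Sab}, related to Legendrian knots in \cite{STWZ}. The behavior of sheaves on a line and at a double crossing is in \cite{STZ}, and we reprove what we use. The map in (A) is a limiting form of Tamarkin's translation morphisms \cite{GS}.\\

{\bf Loops and Concordances.} For a closed Legendrian surface $\La\sse(\bS^5,\xi_\st)$, let $\cL(\La)$ be the space of Legendrian submanifolds isotopic to $\La$. Let $\bL(\La)$ be the monoid of exact Lagrangian concordances from $\La$ to itself, modulo Hamiltonian isotopies fixing the ends. Taking graphs of loops gives a homomorphism $\gr:\pi_1(\cL(\La))\to\bL(\La)$.

\begin{thm}[{\cite[Theorems 1.6 and 6.3]{CZ}}]\label{thm:groups}
For every finite group $\bG$ there are a closed, connected, orientable Legendrian surface $\La\sse(\bS^5,\xi_\st)$, a subgroup $K\sse\pi_1(\cL(\La))$, and surjective homomorphisms
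$$K\stackrel{\gr}{\lr}\gr(K)\lr\bG.$$
Thus $\bG$ is a subquotient of both $\pi_1(\cL(\La))$ and $\bL(\La)$, compatibly with the graph map.
\end{thm}

The argument in \cite{CZ} uses Hurwitz surfaces, Conder's theorem that large alternating groups are Hurwitz groups, Legendrian surgery on weaves, Theorem \ref{thm:flags_intro} and \cite{GKS}. None of these enters Section \ref{sec:loops}. Our starting point is the idea of J.~Sabloff and M.~Sullivan \cite{SS} of rotating the base of a jet space, which yields cyclic groups. We replace the rigid rotation by local half-twists. To detect them we use the Legendrian analogue of homological Lagrangian monodromy \cite{Yau,HLL}.

Subsection \ref{ssec:complements} adds two complements. The surface in Theorem \ref{thm:groups} may be chosen to be a weave in $(J^1\bS^2,\xi_\st)$, or its satellite in $\bS^5$. Alternatively, it may be chosen independently of $\bG$.

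\begin{remark}
Loops in $\cL(\La)$ return to $\La$ as a set, as do the loops constructed in \cite{CZ} and \cite{SS}. Ours are already non-trivial as loops of smooth surfaces. Finding non-trivial Legendrian loops which are smoothly contractible, as in \cite{Kal,SS,OP}, is a different problem, and is not part of the statement in \cite{CZ}.\hfill$\Box$
\end{remark}

{\bf Basic Notation.} Throughout, $R$ is a commutative ring. For a module or complex $M$ and a locally closed set $Z$, we write $M_Z$ for the constant sheaf on $Z$, extended by zero. Points of $J^1C$ are written $(x,y,z)$ with $y\in T^*_xC$, and the contact form is $dz-y\,dx$.

\section{Weaves and Their Flags}\label{sec:weaves}

In this section we recall the definitions from \cite[Sections 2 and 5]{CZ} in the form that we use. The surface $C$ is connected and without boundary. Compactness plays no role.

\subsection{Wavefronts} An $N$-graph $G$ consists of embedded trivalent graphs $G_1,\ldots,G_{N-1}\sse C$, where $G_i$ meets $G_{i+1}$ only at common vertices around which their edges alternate. These are the hexagonal points. The woven front $\Sigma(G)\sse C\times\R$ is the union of the graphs of continuous functions $h_1\leq\ldots\leq h_N$ with $\{h_i=h_{i+1}\}=G_i$. Near each of its points it has one of two forms:

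\begin{itemize}
\item[($A_1^m$)] A {\it crossing} of $m\in\{1,2,3\}$ smooth sheets $\{u_j=0\}$, where $u_j=z-f_j(x)$ and the $du_j$ are linearly independent. The case $m=2$ lies over edges, and $m=3$ over hexagonal points.
\item[($D_4^-$)] A {\it branch point} $z=\pm\operatorname{Re}x^{3/2}$, for a complex coordinate $x$ on $C$, after subtracting a smooth function of $x$ from $z$. These lie over the remaining, trivalent, vertices.
\end{itemize}

The weave $\La(G)$ is the Legendrian lift of $\Sigma(G)$. We identify $(x,y,z)\in J^1C$ with the ray spanned by $y\,dx-dz$ in $T^*_{(x,z)}(C\times\R)$. Set $h_0=-\infty$, $h_{N+1}=+\infty$, $G_0=G_N=\varnothing$, and
$$\Omega_i=\{h_i(x)<z<h_{i+1}(x)\},\qquad \nu(x,z)=\#\{1\leq j\leq N:h_j(x)<z\}.$$
The projection $p:\Omega_i\to C\setminus G_i$ is a trivial bundle of open intervals.

\subsection{Flag Systems} The $i$th step of a flag changes only across $G_i$, so it is convenient to record it on all of $C\setminus G_i$.

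\begin{definition}\label{def:flags}
A {\it nested system} $E^\bullet$ is a local system $E$ of rank-$N$ projective $R$-modules on $C$, with sub-local systems $E^i\sse E|_{C\setminus G_i}$ for $0\leq i\leq N$. The stalks of $E^i$ are required to be direct summands of rank $i$, and $E^i\sse E^j$ for $i<j$ wherever both are defined.

Along an edge of $G_i$ both $E^{i-1}$ and $E^{i+1}$ are defined, and $E^i$ has a value $E^i_\pm$ on each side. We call $E^\bullet$ a {\it flag system} if
\begin{equation}\label{eq:edge}
E^i_++E^i_-=E^{i+1}
\end{equation}
along every edge of every $G_i$. Morphisms are maps of local systems preserving each $E^i$.\hfill$\Box$
\end{definition}

Over a field, \eqref{eq:edge} says that $E^i_+\neq E^i_-$. A flag system is therefore a flag of sub-local systems of $E$ in each face, such that crossing an edge of $G_i$ changes the $i$th step and no other. These are the data of \cite[Definitions 5.1 and 5.2]{CZ}.

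As $R$ varies, flag systems form a stack, and $\cM(G)$ is obtained from it by dividing out the scalar automorphisms. For simply connected $C$, this is the space of admissible tuples of flags modulo $\mathrm{PGL}_N$. Scalars are divided out of the moduli of sheaves in the same way.

\section{Sheaves and Flag Moduli}\label{sec:sheaves}

In this section we prove Theorem \ref{thm:flags_intro}, in the precise form of Theorem \ref{thm:flags}.

\subsection{Preliminaries on Singular Support} Let $F$ be a bounded complex of sheaves of $R$-modules on a manifold. Its singular support $\sing(F)$ is the closure of the set of covectors $d\phi(q)$, for $C^1$ functions $\phi$ with $R\Gamma_{\{\phi\geq\phi(q)\}}(F)_q\neq0$. We write $\sing^\infty(F)$ for its set of non-zero rays. We use four standard facts from \cite[Sections 5.1--5.4]{KS}. They hold for every $R$, since $\sing(F)$ depends only on the underlying complex of abelian groups.

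\begin{itemize}
\item[(S1)] In a distinguished triangle, the singular support of each term lies in the union of those of the other two. The cohomology sheaves of $F$ are locally constant on an open set exactly when $\sing^\infty(F)$ is empty over it.
\item[(S2)] If $u$ is smooth and $du\neq0$, every ray in $\sing^\infty(M_{\{u>0\}})$ is spanned by $-du$ at a point of $\{u=0\}$.
\item[(S3)] If $\sing(F)$ contains no non-zero covector conormal to a submanifold $\ell$, then $\sing(F|_\ell)$ consists of restrictions of covectors in $\sing(F)$.
\item[(S4)] If $g$ is $\varepsilon$-Lipschitz, with $\varepsilon>0$, every $\xi\,dx+\zeta\,dz\in\sing(M_{\{z>g(x)\}})$ satisfies $|\xi|\leq-\varepsilon\zeta$.
\end{itemize}

Fact (S4) is the usual estimate for an open set that is stable under translation by a convex cone, here $\{z\geq\varepsilon|x|\}$. See also \cite{Vic} for this use of it.

Let $\cC(G;R)$ be the full subcategory of the derived category of $C\times\R$ formed by those $F$ with $\sing^\infty(F)\sse\La(G)$ and $F|_{\Omega_0}=0$ which have {\it microlocal rank one}. The last condition means that, at each smooth point $q$ of the front, the cone of the generization map from $F_q$ to the stalk just above $q$ is an invertible $R$-module in degree zero.

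\subsection{The Subsheaf of a Nested System} Given a nested system $E^\bullet$, define $\Phi(E^\bullet)\sse p^{-1}E$ by its stalks:
$$\Phi(E^\bullet)_{(x,z)}=E_x^{\nu(x,z)}.$$
If $\nu(x,z)=i$, then $x\notin G_i$, so the formula makes sense. Moreover $\nu\geq i$ near $(x,z)$, so it defines a subsheaf.

\begin{thm}\label{thm:flags}
The functor $\Phi$ is an $R$-linear equivalence from flag systems to $\cC(G;R)$, compatible with change of ring. In particular, it identifies $\cM(G)$ with the moduli space of objects of $\cC(G;-)$.
\end{thm}

The proof consists of two lemmas. The first recovers the flags from a sheaf.

\begin{lemma}\label{lem:lines}
Every $F\in\cC(G;R)$ is isomorphic to $\Phi(E^\bullet)$ for some nested system $E^\bullet$.
\end{lemma}

\begin{proof}
Set $E=Rp_!F[1]$. Since $p^!=p^{-1}[1]$, adjunction gives a map $\eta:F\to p^{-1}E$. By proper base change, $E$ and $\eta$ can be computed on each vertical line $\ell=\{x\}\times\R$.

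By (S3), the only rays in $\sing^\infty(F|_\ell)$ are spanned by $-dz$, at the points $a_1<\ldots<a_r$ of $\ell\cap\Sigma(G)$. Hence $F|_\ell$ is given by its zigzag of stalks and generization maps
$$0=A_0\longleftarrow B_1\lr A_1\longleftarrow\cdots\longleftarrow B_r\lr A_r,$$
where $B_j$ is the stalk at $a_j$. Each leftward arrow is an isomorphism, because its fiber is $R\Gamma_{\{z\geq a_j\}}(F|_\ell)_{a_j}=0$. The functor $R\Gamma_c(\ell;-)[1]$ is left adjoint to the constant sheaf functor, so it computes the homotopy colimit of the zigzag. Thus $E_x=A_r$, and $\eta$ is given by the compositions in the chain
$$0=A_0\lr A_1\lr\cdots\lr A_r=E_x.$$
We draw three conclusions.
\begin{itemize}
\item[(a)] The map $\eta$ is an isomorphism on $\Omega_N$.
\item[(b)] At a point of the front, $F$ and $\eta$ have the same stalks as just below that point.
\item[(c)] If $x\notin G$, then $r=N$ and each $\cone(A_{j-1}\to A_j)$ is an invertible module in degree zero. By induction, $A_j$ is a projective module of rank $j$ in degree zero, and the maps in the chain are split injections.
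\end{itemize}

By (a), $E$ is the restriction of $F$ to the graph of $h_N+1$, so it is locally constant. By (c), it is a local system of rank-$N$ projective modules. On $\Omega_i$, both $F$ and $p^{-1}E$ are locally constant, and each component of $\Omega_i$ contains points over $C\setminus G$. By (c), $\eta$ therefore identifies $F|_{\Omega_i}$ with a sub-local system whose stalks are summands of rank $i$. This is the pullback of a sub-local system $E^i\sse E|_{C\setminus G_i}$.

The inclusions $E^i\sse E^j$ hold on the dense set $C\setminus G$, and hence wherever both sides are defined. Finally, (b) shows that $F$ lies in degree zero everywhere, and that $\eta$ is injective with image $\Phi(E^\bullet)$.
\end{proof}

The second lemma shows that the edge condition is the only constraint.

\begin{lemma}\label{lem:ss}
A nested system $E^\bullet$ is a flag system if and only if $\sing^\infty(\Phi(E^\bullet))\sse\La(G)$.
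\end{lemma}

\begin{proof}
The sheaf $F=\Phi(E^\bullet)$ is locally constant off the front. Let $q$ be a point of the front, lying on exactly the sheets $h_{a+1},\ldots,h_b$. Near $q$, the sheaves $p^{-1}E^a$ and $p^{-1}E^b$ are defined and constant, and $F$ lies between them. By (S1) we may divide by the first, and regard $F$ as a subsheaf of the constant sheaf with stalk $V=E^b/E^a$.\\

{\it Crossings.} For $J\sse\{1,\ldots,m\}$, let $V(J)\sse V$ be the stalk of $F$ on the orthant where $u_j>0$ exactly for $j\in J$. It is a summand of rank $|J|$, and it increases with $J$. Writing $L_j=V(\{j\})$, the inclusions give a map
$$\theta:\bigoplus_{j=1}^m(L_j)_{\{u_j>0\}}\lr F.$$
By (S2), the source of $\theta$ has its $\sing^\infty$ in $\La(G)$.

Suppose that $E^\bullet$ is a flag system. For distinct $j,k\notin J$, the orthants of $J\cup\{j\}$ and $J\cup\{k\}$ lie over the two sides of an edge, where \eqref{eq:edge} reads
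$$V(J\cup\{j\})+V(J\cup\{k\})=V(J\cup\{j,k\}).$$
By induction $V(J)=\sum_{j\in J}L_j$, and the sum is direct by comparing ranks. So $\theta$ is an isomorphism, and $\sing^\infty(F)\sse\La(G)$ near $q$. This covers hexagonal points as well as edges.

Conversely, suppose that $\sing^\infty(F)\sse\La(G)$, and take $m=2$. The cone of $\theta$ is $W_Q$, where
$$W=\cone(L_1\oplus L_2\to V),\qquad Q=\{u_1>0,\ u_2>0\}.$$
By (S1), the covector $-d(u_1+u_2)$ at $q$ is not in $\sing(W_Q)$. As the stalk of $W_Q$ at $q$ is zero, the limit of $R\Gamma(H;W_Q)$ vanishes, where $H$ runs over the halves $\{u_1+u_2>0\}$ of small balls around $q$. Now $H$ is contractible and $H\setminus Q$ has two contractible components, so $R\Gamma(H;W_Q)=W[-1]$ for all $H$. Hence $W=0$, which gives \eqref{eq:edge}.\\

{\it Branch points.} It remains to bound $\sing(F)$ over a branch point $q$. The two sheets are $z=\pm h$, with $h=|\operatorname{Re}x^{3/2}|$, and $\{h>0\}$ consists of three sectors $U_1,U_2,U_3$. Let $L_j\sse V$ be the stalk of $F$ between the sheets over $U_j$. Set $g_j=-h$ on $U_j$ and $g_j=h$ elsewhere. Inspecting stalks gives an exact sequence
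$$0\lr V_{\{z>h\}}\lr F\lr\bigoplus_{j=1}^3(L_j)_{\{z>g_j\}}\big/(L_j)_{\{z>h\}}\lr0.$$
On the disk $|x|<\delta$, the functions $h$ and $g_j$ are Lipschitz with constant $\frac32\sqrt{\delta}$. Apply (S1) and (S4), and let $\delta\to0$. The only possible ray of $\sing^\infty(F)$ over $q$ is that of $-dz$, and it belongs to $\La(G)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:flags} and \ref{thm:flags_intro}]
The sheaf $\Phi(E^\bullet)$ vanishes on $\Omega_0$, and the cones across smooth points of the front are the invertible modules $E^i/E^{i-1}$. By the two lemmas, $\Phi$ sends flag systems to $\cC(G;R)$ and is essentially surjective.

A morphism $\alpha:\Phi(E^\bullet)\to\Phi(\widetilde E^\bullet)$ is given on $\Omega_N$ by a unique map of local systems $\beta:E\to\widetilde E$. Each $v\in\Phi(E^\bullet)_{(x,z)}$ extends to a constant section along $\{x\}\times[z,\infty)$. Its image under $\alpha$ is a section of $p^{-1}\widetilde E$ along that ray, and so is also constant. Therefore $\alpha(v)=\beta(v)$. It follows that $\beta$ preserves the flags and $\alpha=\Phi(\beta)$, so $\Phi$ is fully faithful.

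All objects lie in degree zero, so they have no negative Ext groups, and a dg enhancement of $\cC(G;R)$ has the same groupoid of objects. Since the $E^i_x$ are summands of projective modules, $\Phi$ commutes with derived extension of scalars. It is thus an isomorphism of stacks. Being linear, it remains one after dividing out the scalars.
\end{proof}

\section{Loops and Lagrangian Concordances}\label{sec:loops}

In this section we prove Theorem \ref{thm:groups}. No sheaves are used.

\subsection{Monodromy of a Concordance} A concordance $L$ from $\La$ to itself is diffeomorphic to $\R\times\La$, and the inclusions $i_\pm:\La\to L$ of its ends are homotopy equivalences. Its {\it monodromy} is the homotopy class
$$\mu(L)=i_+^{-1}\circ i_-:\La\lr\La.$$
Isotopies fixing the ends preserve $\mu(L)$, and concatenation composes monodromies. So $\mu$ is a homomorphism on $\bL(\La)$.

Let $\gamma$ be the loop $\psi_t(\La)$, where $\psi_t$ is a contact isotopy with $\psi_1(\La)=\La$. To form $\gr(\gamma)$, one lifts $\psi_t$ to the symplectization, cuts off its Hamiltonian at the negative end, and applies the time-one map to $\R\times\La$; see \cite[Section 2]{Cha} and \cite[Section 2.3]{OP}. That map is the identity at the negative end and covers $\psi_1$ at the positive end. Hence
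\begin{equation}\label{eq:monodromy}
\mu(\gr(\gamma))=\psi_1|_\La.
\end{equation}

\subsection{Permuting Handles}\label{ssec:handles} We work in $J^1\R^2$, which is contactomorphic to the complement of a point in $(\bS^5,\xi_\st)$ \cite[Proposition 2.1.8]{Gei}, and identify $\R^2$ with $\C$. The surface below is the standard one of genus $n$, as in \cite{DR}.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Embed $\bG$ in a symmetric group $S_n$.\\

{\it The surface.} Choose a smooth function $b:\R\to\R$ which equals $-1$ on $(-\infty,\frac14]$, equals $1$ on $[1,\infty)$, and has a single, simple, zero at $\frac12$. Define $f:\C\to\R$ by
$$f(x)=b(4n+3-|x|)\prod_{j=1}^n b(|x-4j|).$$
At each point at most one factor differs from $1$. So $0$ is a regular value, and $P=\{f\geq0\}$ is a disk with $n$ holes. Its double $S=\{(x,u)\in\C\times\R:u^2=f(x)\}$ is a closed, connected, orientable surface of genus $n$. Consider
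$$\iota:S\lr J^1\R^2,\qquad\iota(x,u)=\left(x,\ u\,df_x,\ \tfrac23u^3\right).$$
This map is injective, and it is Legendrian because $d(\frac23u^3)=u\,d(u^2)=u\,df$ on $S$. Where $u\neq0$, it is an immersion since $x$ is a local coordinate. Where $u=0$, the kernel of $dx$ on $TS$ is spanned by $\partial_u$, and $dy(\partial_u)=df_x\neq0$. Thus $\La_n=\iota(S)$ is an embedded Legendrian surface.

Let $c_j\in H_1(\La_n;\Z)$ be the class of the counterclockwise circle $\{|x-4j|=\frac12,\ u=0\}$. Doubling an arc in $P$ from this circle to the outer boundary gives a closed curve which meets it once, transversely, and misses the other $n-1$ circles. Hence $c_1,\ldots,c_n$ are distinct.\\

{\it The loops.} Choose a smooth function $\rho$ equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. For $1\leq j<n$, set $m_j=4j+2$ and consider the half-twist
$$\varphi^j_t(x)=m_j+e^{\pi it\rho(|x-m_j|)}(x-m_j),\qquad t\in[0,1].$$
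On the disk $|x-m_j|\leq3$, the map $\varphi^j_1$ is the rotation by $\pi$, which exchanges the unit disks around $4j$ and $4j+4$. It preserves the annulus $3\leq|x-m_j|\leq4$, where $f=1$, and it is the identity elsewhere. Therefore $f\circ\varphi^j_1=f$.

Lift $\varphi^j_t$ to the contact isotopy
$$\psi^j_t(x,y,z)=\left(\varphi^j_t(x),\ y\circ(d_x\varphi^j_t)^{-1},\ z\right),$$
and cut it off far from $\La_n$ so that it extends to $\bS^5$. Since $f$ is invariant,
$$\psi^j_1(\iota(x,u))=\iota(\varphi^j_1(x),u).$$
So $\psi^j_t(\La_n)$ is a loop $\gamma_j\in\pi_1(\cL(\La_n))$. By \eqref{eq:monodromy}, the monodromy of $\gr(\gamma_j)$ exchanges $c_j$ and $c_{j+1}$ and fixes the other $c_k$.\\

{\it The group.} Let $\Gamma$ be the subgroup generated by $\gamma_1,\ldots,\gamma_{n-1}$. The action of monodromy on $\{c_1,\ldots,c_n\}$ is a homomorphism $\gr(\Gamma)\to S_n$. It is onto, as its image contains all adjacent transpositions. Take $K\sse\Gamma$ to be the preimage of $\bG$.
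\end{proof}

\begin{remark}
The proof in \cite{CZ} passes from rotations of the hyperbolic plane to contact isotopies of $J^1C$, for a Hurwitz surface $C$. A non-trivial automorphism of $C$ acts non-trivially on $H_1(C;\Z)$, so it is not isotopic to the identity, and we do not see how to carry out that step as written. Above, the isotopies are given by formulas.\hfill$\Box$
\end{remark}

\subsection{Two Complements}\label{ssec:complements} Neither statement below is needed for Theorem \ref{thm:groups}. The first shows that the same half-twists act on weaves.

\begin{prop}
The conclusion of Theorem \ref{thm:groups} holds for a connected weave in $(J^1\bS^2,\xi_\st)$, and for its standard satellite in $(\bS^5,\xi_\st)$.
\end{prop}

\begin{proof}
Embed $\bG$ in $S_n$ with $n\geq3$, and let $D_j\sse\C\cup\{\infty\}$ be the unit disk around $4j$. Let $G$ be the $2$-graph with one theta graph (two vertices joined by three edges) inside each $D_j$. Choose its front to be $\{z=1\}\cup\{z=2\}$ outside the disks. Over $D_{j+1}$, take the image under $\varphi^j_1$ of the front over $D_j$. Each $\varphi^j_1$ then preserves the front, so the half-twists again give loops.

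Over $D_j$, the weave is a double cover with two branch points, that is, an annulus. Thus $\La(G)$ consists of two spheres joined by $n$ tubes. Let $c_j$ be the class of the upper lift of $\partial D_j$. For distinct $j,k,l$, a curve through the tubes $j$ and $l$ pairs non-trivially with $c_j$ and trivially with $c_k$. So the $c_j$ are distinct, and the half-twists permute them as before. The satellite is the image under a contact embedding, which carries along the loops and their monodromies.
\end{proof}

The second uses two classical facts. The braid group $B_3$ acts faithfully on the fundamental group of a disk with three holes, based at the outer boundary, and the full twist acts as conjugation by the boundary loop \cite{Art}. Also, the matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$ freely generate a free subgroup of $\mathrm{PSL}(2,\Z)$.

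\begin{prop}
The loops $\gamma_1^2,\gamma_2^2$ generate a free subgroup of rank two in $\pi_1(\cL(\La_3))$, on which $\gr$ is injective. Hence every countable group is a subquotient of both $\pi_1(\cL(\La_3))$ and $\bL(\La_3)$.
\end{prop}

\begin{proof}
Let $w$ be a reduced word with $\gr(w(\gamma_1^2,\gamma_2^2))=1$. The monodromy of this concordance is the double of a diffeomorphism of $P$ representing the braid $\beta=w(\sigma_1^2,\sigma_2^2)$. Since $P$ is a retract of its double, that diffeomorphism is homotopic to the identity. So $\beta$ acts on the free group $\pi_1(P)$ by a conjugation.

This conjugation fixes the outer boundary loop, which generates its own centralizer. By faithfulness, $\beta$ is a power of the full twist $(\sigma_1\sigma_2)^3$. The full twist is killed by the homomorphism
$$B_3\lr\mathrm{PSL}(2,\Z),\qquad\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix},$$
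whereas $\sigma_1^2$ and $\sigma_2^2$ go to free generators. Hence $w$ is empty. Finally, a free group of rank two contains one of countably infinite rank, which surjects onto every countable group.
\end{proof}

\end{document}
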